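\documentclass{amsart}

\usepackage{amsmath}
\usepackage{amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{claim}{Claim}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\Aut}{\operatorname{Aut}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\id}{\mathrm{id}}

\title[Wada-type representations over arbitrary groups]{The classification of generic Wada-type representations over arbitrary groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
For an arbitrary group $G$, we classify the automorphisms of $G*G$ which satisfy the Yang-Baxter equation and fix no non-trivial element of either factor. They are exactly the non-degenerate solutions, and they correspond bijectively to rooted oriented trees decorated by a groupoid. We deduce that Ito's classification of Wada-type representations, which is the case $G=\Z$, extends to every freely indecomposable group. We also show that the braid group representation given by a tree is faithful if and only if the tree has an edge.
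\end{abstract}
\maketitle

\section{Introduction}

Let $B_n$ be the braid group, with generators $\sigma_1,\ldots,\sigma_{n-1}$ and relations
\[ \sigma_i\sigma_{i+1}\sigma_i=\sigma_{i+1}\sigma_i\sigma_{i+1},\qquad \sigma_i\sigma_j=\sigma_j\sigma_i\quad(|i-j|>1). \]
In the Artin representation on the free group $F_n=\Z*\cdots*\Z$, each $\sigma_i$ acts on two adjacent factors by one and the same automorphism of $\Z*\Z$. We study actions of this kind with $\Z$ replaced by any group $G$.

Put $\Gamma=G*G$, let $x,y:G\to\Gamma$ be the two inclusions, and let $G_x,G_y$ be their images. We write an endomorphism $\tau$ of $\Gamma$ as the pair $(W,V)$ of homomorphisms $W=\tau x$ and $V=\tau y$ from $G$ to $\Gamma$. Maps are composed from right to left. Following Ito \cite{i1}, we call $\tau$ a \emph{solution} of the \emph{free-product group-theoretical Yang-Baxter equation} (FGYBE) if the endomorphisms $\tau_1=\tau*\id$ and $\tau_2=\id*\tau$ of $G*G*G$ satisfy
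\[ \tau_1\tau_2\tau_1=\tau_2\tau_1\tau_2 . \]
An invertible solution defines a \emph{Wada-type representation} $B_n\to\Aut(G^{*n})$, in which $\sigma_i$ acts by $\tau$ on the factors $i$ and $i+1$ and fixes the others.

For $G=\Z$, Wada \cite{w} found seven types of such representations and conjectured that there are no more. Ito \cite{i1} formulated FGYBE for all groups, solved it for $\Z$, and so proved the conjecture. He later allowed the automorphism of $\Z*\Z$ to depend on $i$ \cite{i2}. The related classifications of verbal quandles, without parameters \cite{bns} and with one parameter \cite{mn}, also have a single generator on each strand. For general $G$, Crisp and Paris \cite{cp} constructed one solution for each $h\in G$ and proved that its representation is faithful when $h\ne1$. We know of no earlier classification for general $G$, or even for $G=F_2$.

We say that an invertible solution is \emph{generic} if it fixes no non-trivial element of $G_x$ or of $G_y$. For $G=\Z$ this excludes only the identity. Our purpose is to classify the generic invertible solutions with no assumption on $G$. This class is preserved by two symmetries: passing to the \emph{inverse} $\tau^{-1}$, and passing to the \emph{dual} $\bar\tau=(y,x)\circ\tau\circ(y,x)$.

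The answer is expressed by groupoids, whose arrows we multiply from left to right. The \emph{universal group} $U(\cG)$ of a groupoid $\cG$ is generated by the arrows, subject to the products defined in $\cG$. Each of its elements is represented by a unique \emph{reduced word}, that is, a product of non-identity arrows in which no two consecutive ones are composable. The group $U(\cG)$ is a free product over the components of $\cG$, and a component with $m$ objects and vertex group $H$ contributes $H*F_{m-1}$. See \cite{h} for these facts.

Let $T$ be a tree, possibly infinite, with a root $*$ and with an arbitrary orientation of each edge. A \emph{cell} is a vertex or an edge. An edge $o$ runs from $o_-$ to $o_+$, and for a vertex $v$ we put $v_-=v_+=v$. A \emph{tree datum} $D$ consists of such a tree and the following.
\begin{enumerate}
\item[(a)] A groupoid $\cG$ whose objects are the cells of $T$.
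\item[(b)] Commuting automorphisms $\varphi,\psi$ of $\cG$ which restrict to the same permutation $\pi$ of the vertices of $T$, such that $\pi(*)=*$ and
\[ (\varphi o)_-=\pi(o_-),\qquad (\psi o)_+=\pi(o_+)\qquad\text{for every cell }o. \]
\item[(c)] For every edge $o$, a non-identity arrow $h_o:\varphi o\to\psi o$, such that $\varphi(h_o)=h_{\varphi o}$ and $\psi(h_o)=h_{\psi o}$.
\end{enumerate}
Put $G=U(\cG)$. Define a map $k$ from the vertices to $G$ by $k(*)=1$ and $k(o_+)=k(o_-)h_o$ for edges $o$. For any cell $o$ put $k_o^\pm=k(o_\pm)$. The formulas
\begin{equation}\label{eq:uw}
u(g)=x(k_s^-)\,y(\varphi g)\,x(k_t^-)^{-1},\qquad w(g)=y(k_s^+)\,x(\psi g)\,y(k_t^+)^{-1},
\end{equation}
for arrows $g:s\to t$, define homomorphisms $u,w:G\to\Gamma$. They can be solved for $y$ and for $x$ respectively, so $(x,u)$ and $(y,w)$ are automorphisms of $\Gamma$. We put
\[ \tau_D=(x,u)^{-1}\circ(y,w). \]
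Reversing all edges, exchanging $\varphi$ and $\psi$, and inverting each $h_o$ changes $\tau_D$ into $\tau_D^{-1}$.

Solutions on groups $G$ and $G'$ are \emph{isomorphic} if they are conjugate by $f*f$ for an isomorphism $f:G\to G'$. Our main result is the following.

\begin{thm}[Classification of generic invertible solutions]\label{thm:main}
For every tree datum $D$, the automorphism $\tau_D$ is a generic invertible solution of FGYBE. Every generic invertible solution, on any group, is isomorphic to $\tau_D$ for a tree datum $D$, and $D$ is unique up to isomorphism.
\end{thm}

A solution induces a set-theoretical solution on $\Hom(G,K)$ for every group $K$. These are all non-degenerate in the usual sense if and only if $(x,W)$ and $(V,y)$ are automorphisms of $\Gamma$. In that case we call $\tau$ \emph{non-degenerate}.

\begin{cor}\label{cor:nondeg}
A solution of FGYBE is non-degenerate if and only if it is invertible and generic. Thus tree data classify the non-degenerate solutions on all groups.
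\end{cor}

When $G$ is not a proper free product, we obtain all Wada-type representations.

\begin{cor}[Wada-type representations over indecomposable groups]\label{cor:indec}
Let $G\neq1$ be freely indecomposable. An automorphism of $G*G$ is a solution of FGYBE if and only if it or its inverse is one of the following.
\begin{enumerate}
\item The identity.
\item $W(g)=y(\varphi^{-1}g)$ and $V(g)=y(h)\,x(\psi g)\,y(h)^{-1}$, where $\varphi,\psi$ are commuting automorphisms of $G$ which fix $h\in G$.
\item Only for $G=\Z$, with $x,y$ standing for the generators of $\Z*\Z$: the pairs
\[ (y^{-1},yxy),\quad (xy^{-1}x^{-1},xy^2),\quad (x^{-1}y^{-1}x,y^2x),\quad (xy^{-1}x,x). \]
\end{enumerate}
\end{cor}

For $G=\Z$ this is Wada's list, and our proof does not use the result of \cite{i1}. The solutions of Crisp and Paris are inverses of solutions in (2) with $\varphi,\psi$ inner. The next corollary extends the faithfulness theorems of \cite{sh} and \cite{cp}.

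\begin{cor}\label{cor:faithful}
For $n\ge3$, the representation of $B_n$ defined by $\tau_D$ is faithful if and only if $T$ has an edge.
\end{cor}

Free groups of higher rank show that every finite tree occurs. Take any $T$ with $m$ numbered edges, let $\cG$ consist of an infinite cyclic group $\langle h_o\rangle$ at each edge and trivial groups at the vertices, and let $\varphi=\psi=\id$. This gives $2^m(m+1)^{m-1}$ different solutions on $F_m$. The same trees index the Rota-Baxter operators of non-zero weight on a sum of $m$ fields \cite{g}, and this analogy suggested looking for a tree here.

For a second example, let $T$ be a star rooted at the leaf $0_+$, with edges $i\in\Z/m$ $(m\ge2)$ directed away from the centre. Let $\cG$ have exactly one arrow from any edge to any edge, and only identity arrows at the vertices. Put $\psi=\id$ and $\varphi(i)=i-1$. Then $G=\langle h_1,\ldots,h_m\mid h_1\cdots h_m\rangle\cong F_{m-1}$. With $x_i=x(h_i)$ and $y_i=y(h_i)$, the solution is
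\[ x_i\mapsto x_0y_{i+1}x_0^{-1},\qquad y_i\mapsto x_0y_1^{-1}y_ix_0^{-1}\,x_i\,x_0y_{i+1}^{-1}y_1x_0^{-1}. \]
Wada's solution $(xy^{-1}x^{-1},xy^2)$ is the member $m=2$ of this family.

Two kinds of degenerate solutions lie outside our results. We do not classify the non-invertible solutions, which are treated for $G=\Z$ in \cite{i1}, nor the non-generic invertible solutions on a group that is a proper free product.

\section{Classification}

We first show that a tree datum gives a solution and can be recovered from it. For the converse we start from the idea of \cite{i1,i2}, which is to compare the subwords between the letters of one factor on the two sides of the braid relation. Applying it to $\tau$ and $\tau^{-1}$ together produces a groupoid inside $G$. We then prove non-degeneracy, and finally construct the tree.

The factors in the normal form of an element of a free product are called its \emph{syllables}.

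The following notion serves in both directions. A \emph{frame} consists of a groupoid $\cG$, commuting automorphisms $\varphi,\psi$ of $\cG$, and elements $k_o^\pm\in G=U(\cG)$ for all objects $o$. We require that $h_o=(k_o^-)^{-1}k_o^+$ be represented by an arrow $\varphi o\to\psi o$, possibly an identity, and that $\varphi(h_o)=h_{\varphi o}$ and $\psi(h_o)=h_{\psi o}$. A tree datum gives a frame.

For any frame we define $u,w$ by \eqref{eq:uw}. In particular
\begin{equation}\label{eq:H}
u(h_o)=x(k^-_{\varphi o})\,y(h_{\varphi o})\,x(k^-_{\psi o})^{-1},\qquad
w(h_o)=y(k^+_{\varphi o})\,x(h_{\psi o})\,y(k^+_{\psi o})^{-1}.
\end{equation}
Let $\Delta$ be the graph with vertex set $G$ which has, for each object $o$ with $h_o\ne1$, an edge $o$ from $k^-_{\varphi o}$ to $k^+_{\psi o}$ with label $h_o$. The label of a path is the product of the labels of its edges, inverted when an edge is crossed backwards.

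\begin{lem}\label{lem:path}
For every frame the following hold.
\begin{enumerate}
\item The label of a path in $\Delta$ without backtracking is a reduced word.
\item An element $p\in G$ is the label of a path from $q$ to $q'$ if and only if
\begin{equation}\label{eq:R}
x(q)^{-1}u(p)\,x(q')=y(q)^{-1}w(p)\,y(q').
\end{equation}
\end{enumerate}
\end{lem}

\begin{proof}
(1) Consecutive letters $h_oh_{o'}^{-1}$ or $h_o^{-1}h_{o'}$ are composable only if $o=o'$, which is a backtrack. For consecutive letters $h_oh_{o'}$ we have $k^+_{\psi o}=k^-_{\varphi o'}$. If they were composable, then $\psi o=\varphi o'$, so $h_{\psi o}=1$ and $h_o=1$, a contradiction. The remaining case is the inverse of this one.

(2) For a single edge $o$, both sides of \eqref{eq:R} equal $y(h_{\varphi o})x(h_{\psi o})$ by \eqref{eq:H}. Taking products and inverses gives \eqref{eq:R} for all paths.

Conversely, assume \eqref{eq:R} and let $g_1\cdots g_m$ be the reduced word of $p$. We use induction on $m$. If $m=0$, then $x(q^{-1}q')=y(q^{-1}q')$, so $q=q'$. Otherwise let $s$ be the source of $g_1$. Equation \eqref{eq:R} reads
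\[ x(q^{-1}k_s^-)\,y(\varphi g_1)\cdots=y(q^{-1}k_s^+)\,x(\psi g_1)\cdots. \]
On the left, consecutive letters $y(\varphi g_i)$ may merge, but they never cancel, since $\varphi g_1\cdots\varphi g_m$ is reduced. The same holds for the letters $x(\psi g_i)$ on the right. We compare the first syllables.

If $q=k_s^-$, then $\varphi(g_1\cdots g_j)=h_s$ for some $j\ge1$. Hence $j=1$ and $g_1=h_o$, where $o=\varphi^{-1}s$ is an edge starting at $q$. If $q\ne k_s^-$, then $q=k_s^+$ and $\psi(g_1\cdots g_j)=h_s^{-1}$ for some $j\geq 1$. Hence $g_1=h_o^{-1}$, where $o=\psi^{-1}s$ is an edge ending at $q$. In both cases we divide \eqref{eq:R} on the left by the identity for this edge, and apply the induction hypothesis to $g_2\cdots g_m$.
\end{proof}

\begin{prop}\label{prop:exist}
For a tree datum $D$, the automorphism $\tau_D$ is a generic solution, and $(G,\tau_D)$ determines $D$ up to isomorphism.
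\end{prop}

\begin{proof}
By (b), the map $v\mapsto k(\pi v)$ extends to a map of graphs $T\to\Delta$ which is the identity on edges. By Lemma \ref{lem:path}(1), the path between two distinct vertices of $T$ has a non-trivial label, so $k$ is injective. Thus $\Delta$ is a copy of $T$ together with isolated vertices.

If $\tau_D$ fixes $x(g)$, then $x(g)=y(g)$, so $g=1$. If it fixes $y(g)$, then $u(g)=w(g)$. By Lemma \ref{lem:path}(2), $g$ is then the label of a closed path in a tree, so $g=1$. Hence $\tau_D$ fixes no non-trivial element of either factor.

Every cell $o$ satisfies
\begin{equation}\label{eq:K}
\begin{aligned}
u(k_o^-)\,x(k^-_{\varphi o})&=w(k_o^-)\,y(k^-_{\varphi o}),\\
u(k_o^+)\,x(k^-_{\psi o})&=w(k_o^-)\,y(k^+_{\varphi o}),\\
u(k_o^+)\,x(k^+_{\psi o})&=w(k_o^+)\,y(k^+_{\psi o}).
\end{aligned}
\end{equation}
The first and third lines are \eqref{eq:R} for the paths from the root to $o_-$ and to $o_+$. The second follows from the first by multiplying on the right by $y(h_{\varphi o})$ and using \eqref{eq:H}.

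To prove the braid relation, let $K$ be any group, and temporarily let $x,y,z$ denote arbitrary elements of $X=\Hom(G,K)$. Define $x\cdot y=u$ and $y:x=w$ by \eqref{eq:uw}. Then \eqref{eq:K} still holds. Evaluating on an arrow $s\to t$ and using the three lines of \eqref{eq:K} for $o=s,t$, we obtain respectively
\begin{equation}\label{eq:Q}
\begin{aligned}
(x\cdot y)\cdot(x\cdot z)&=(y:x)\cdot(y\cdot z),\\
(x\cdot y):(x\cdot z)&=(y:x)\cdot(y:z),\\
(x\cdot y):(x:z)&=(y:x):(y:z).
\end{aligned}
\end{equation}
These are Rump's axioms for a $q$-cycle set \cite{r}, and we recall why they imply the braid relation. Precomposition with $\tau_D$ is the map $r$ of $X^2=\Hom(\Gamma,K)$ given by $r(x,x\cdot y)=(y,y:x)$. Since $y\mapsto x\cdot y$ is bijective, every triple has the form $\xi=(x,\,x\cdot y,\,(x\cdot y)\cdot(x\cdot z))$. With $r_1=r\times\id$ and $r_2=\id\times r$, the first two lines of \eqref{eq:Q} give
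\[ r_1r_2r_1(\xi)=(z,\,z:y,\,(y\cdot z):(y:x)),\qquad r_2r_1r_2(\xi)=(z,\,z:y,\,(z:y):(z:x)). \]
These agree by the third line. Taking $K=G*G*G$ shows that $\tau_D$ is a solution.

It remains to recover $D$. Since $(x,u)^{-1}=(x,W)$, the solution determines $u$, and then $w$. Since $k$ is injective, we may identify a cell $o$ with the pair $(k_o^-,k_o^+)$. By \eqref{eq:uw}, an element $p\in G$ is a non-identity arrow if and only if $u(p)$ has exactly one $y$-syllable and $w(p)$ has exactly one $x$-syllable. For such $p$, the normal forms of $u(p)$ and $w(p)$ display its source, its target, $\varphi p$ and $\psi p$. Every edge of $T$ is the source of a non-identity arrow, so all edges are found in this way. Every vertex other than the root $(1,1)$ is an end of an edge. This determines $T$, $\cG$, the arrows $h_o$, and by (b) also $\varphi$ and $\psi$.
\end{proof}

We turn to the converse. Until the end of the proof of Theorem \ref{thm:main}, let $\tau=(W,V)$ be a generic invertible solution on a group $G$. Write $\tau^{-1}=(W',V')$, and let $P\subset\Gamma$ be the subgroup fixed by $\tau$. Whatever we prove for $\tau$ also applies to $\tau^{-1}$ and $\bar\tau$. We denote the third inclusion into $G*G*G=\Gamma*G_z$ by $z$.

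\begin{lem}\label{lem:meet}
We have $W(G)\cap G_x=1$ and $V(G)\cap G_y=1$.
\end{lem}

\begin{proof}
If $W(g)=x(g')$, then the braid relation applied to $x(g)$ gives $\tau x(g')=x(g')$. Hence $g'=1$. The second assertion is dual.
\end{proof}

For $g\ne1$ we can therefore write uniquely
\begin{equation}\label{eq:nf}
W(g)=x(c_0)\,y(g_1)\,x(c_1)\cdots y(g_m)\,x(c_m)\qquad(m\ge1),
\end{equation}
where all $g_i$ and $c_1,\ldots,c_{m-1}$ are non-trivial. We call $g_1,\ldots,g_m$ the \emph{$W$-pieces} of $g$, and we call $g$ \emph{$W$-linear} if $m=1$. Put $a(g)=c_0$, so that $c_m=a(g^{-1})^{-1}$. Let $\alpha$ be the endomorphism of $G$ obtained from $W$ by killing $G_x$, so that $\alpha g=g_1\cdots g_m$.

Using $W'$ in place of $W$, we define $W'$-pieces, $W'$-linear elements, the element $b(g)$, and the endomorphism $\beta$. An element is \emph{linear} if it is both $W$-linear and $W'$-linear.

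\begin{lem}\label{lem:pieces}
Let $g\ne1$ be as in \eqref{eq:nf}, and let $g_1'$ be its first $W'$-piece.
\begin{enumerate}
\item The $W$-pieces of $g$ are $W$-linear, and its $W'$-pieces are $W'$-linear. Moreover $x(c_i)\in G_yPG_y$ for $0\le i\le m$.
\item The elements $x(a(g))\,y(a(g_1))$ and $x(b(g))\,y(b(g_1'))$ lie in $P$, and
\[ \tau\bigl(x(b(g))\,y(a(g_1'))\bigr)=x(a(g))\,y(b(g_1)). \]
\item The $W'$-pieces of the $W$-pieces of $g$ are linear. Their product is $\beta\alpha g=\alpha\beta g$.
\item If $g$ is linear, then so are $\alpha g$ and $\beta g$.
\end{enumerate}
\end{lem}

\begin{proof}
Write an element of $\Gamma*G_z$ in normal form as $\omega_0z(p_1)\omega_1\cdots z(p_l)\omega_l$ with $\omega_i\in\Gamma$, where only $\omega_0$ and $\omega_l$ may be trivial. Call the $\omega_i$ its \emph{gaps}. The automorphism $\tau_1$ preserves the $z$-syllables and applies $\tau$ to each gap.

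For $\varepsilon,\eta\in\{\pm1\}$ put $A_{\varepsilon,\eta}=\tau_2^\varepsilon\tau_1^\eta x(g)$. The element $A_{1,1}$ arises from \eqref{eq:nf} by replacing each $y(g_i)$ by a block, namely $W(g_i)$ written in $y,z$. Each block contains a $z$-syllable. A gap inside a block is a non-trivial element of $G_y$. The gap between two blocks lies in $G_yx(c_i)G_y$, so it is non-trivial and nothing cancels. Thus the $z$-syllables are the $W$-pieces of the $g_i$, and the first gap is $x(a(g))y(a(g_1))$. The other $A_{\varepsilon,\eta}$ have the same description, with $W'$ used at the first step if $\eta=-1$ and at the second step if $\varepsilon=-1$.

Since $\tau_2$ fixes $x(g)$, the braid relation and its consequence $\tau_1\tau_2\tau_1^{-1}=\tau_2^{-1}\tau_1\tau_2$ give
\[ \tau_1A_{1,1}=A_{1,1},\qquad \tau_1A_{-1,-1}=A_{-1,-1},\qquad \tau_1A_{1,-1}=A_{-1,1}. \]
By the first two equations, all gaps of $A_{1,1}$ and $A_{-1,-1}$ lie in $P$. As $P\cap G_y=1$, none of them lies inside a block. This proves (1). Comparing the first gaps in the three equations gives (2).

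By the third equation, the sequence of $W$-pieces of the $W'$-pieces of $g$ equals the sequence of $W'$-pieces of the $W$-pieces of $g$. Together with (1) this gives (3).

If $g$ is linear, then $A_{1,-1}$ and $A_{-1,1}$ have one block each. By Lemma \ref{lem:meet}, $\tau$ cannot carry a gap inside the first block to a gap inside the second. So there are no such gaps, which means that $\beta g$ is $W$-linear and $\alpha g$ is $W'$-linear. With (1) this gives (4).
\end{proof}

We now define a groupoid $\cG$. Its objects are the pairs $o=(a_o,b_o)$ of the form $(a(g),b(g))$ with $g$ linear. An arrow $s\to t$ is an element $g\in G$ such that
\begin{equation}\label{eq:arrow}
W(g)=x(a_s)\,y(\alpha g)\,x(a_t)^{-1},\qquad W'(g)=x(b_s)\,y(\beta g)\,x(b_t)^{-1}.
\end{equation}
Arrows are multiplied in $G$. The element $1$ satisfies \eqref{eq:arrow} exactly when $s=t$. The non-identity arrows are the linear elements, and each of them has a unique source and target.

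\begin{lem}\label{lem:groupoid}
The natural homomorphism $U(\cG)\to G$ is injective. The maps $\alpha,\beta$ induce commuting functors $\cG\to\cG$ which are injective on objects, and
\begin{equation}\label{eq:O}
x(a_o)y(a_{\alpha o})\in P,\qquad W(b_o)V(a_{\beta o})=x(a_o)y(b_{\alpha o}),\qquad x(b_o)y(b_{\beta o})\in P.
\end{equation}
\end{lem}

\begin{proof}
Consider a non-empty reduced word in arrows $g_i:s_i\to t_i$. Cut it into segments at the places where $a_{t_i}\ne a_{s_{i+1}}$. Inside a segment we have $b_{t_i}\ne b_{s_{i+1}}$. Hence the product $p$ of a segment has $W'(p)\ne1$ by \eqref{eq:arrow}. Moreover $W(p)=x(a_s)y(\alpha p)x(a_t)^{-1}$, where $s,t$ are the ends of the segment, and $\alpha p\ne1$ by Lemma \ref{lem:meet}. These expressions do not cancel when we multiply over all segments. So the word is non-trivial in $G$.

Let $g$ be linear with source $o$. Then $g_1=\alpha g$ and $g_1'=\beta g$ are linear. As $P\cap G_y=1$, the first two relations in Lemma \ref{lem:pieces}(2) show that $a(\alpha g)$ and $b(\beta g)$ depend only on $o$. As $V(G)\cap G_y=1$, the third shows the same for $a(\beta g)$ and $b(\alpha g)$. So the sources $\alpha o$ and $\beta o$ of $\alpha g$ and $\beta g$ are well defined. We obtain commuting functors, and \eqref{eq:O} restates Lemma \ref{lem:pieces}(2).

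Since $P\cap G_x=1$, the object $\alpha o$ determines $a_o$ by the first relation in \eqref{eq:O}, and then $b_o$ by the second. Likewise $\beta o$ determines $b_o$ by the third relation, and then $a_o$ by the second.
\end{proof}

The next step is non-degeneracy. Let $\Lambda$ be the endomorphism $(x,W)$ of $\Gamma$.

\begin{lem}\label{lem:inj}
The map $\Lambda$ is injective.
\end{lem}

\begin{proof}
Take a normal form $x(e_0)y(p_1)x(e_1)\cdots y(p_l)x(e_l)$ with $l\ge1$, where only $e_0$ and $e_l$ may be trivial. Replace each $y(p_i)$ by the normal form of $W(p_i)$. The result lists the $W$-pieces of $p_1,\ldots,p_l$, separated by elements of $G_x$.

A separator can be trivial only between the last piece $g$ of some $p_i$ and the first piece $g'$ of $p_{i+1}$, and then $a(p_i^{-1})=e_i\,a(p_{i+1})$. By Lemma \ref{lem:pieces}(2), both $x(a(p_i^{-1}))y(a(g^{-1}))$ and $x(a(p_{i+1}))y(a(g'))$ lie in $P$. Since $x(e_i)\notin P$, we get $a(g^{-1})\ne a(g')$.

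Now consider a maximal run of pieces with trivial separators. The pieces are $W$-linear, and the inequality just proved shows that their images under $W$ multiply without cancellation. So the product of the run is non-trivial. Merging each run therefore gives a normal form with at least one $y$-syllable.
\end{proof}

\begin{prop}\label{prop:surj}
The map $\Lambda$ is an automorphism.
\end{prop}

\begin{proof}
For $g\ne1$ put $d(g)=a(g)^{-1}b(g)$. Dividing the third relation in Lemma \ref{lem:pieces}(2) by each of the first two, we get
\begin{equation}\label{eq:d}
\begin{aligned}
V'(d(g_1))&=y(a(g_1))^{-1}\,x(d(g))\,y(a(g_1')),\\
V(d(g_1'))&=y(b(g_1))^{-1}\,x(d(g))\,y(b(g_1')).
\end{aligned}
\end{equation}
Let $\bar a,\bar b,\bar d$ be the functions $a,b,d$ of the dual solution. Thus $y(\bar a(g))$ and $y(\bar b(g))$ are the parts of $V(g)$ and $V'(g)$ which precede the first $x$-syllable. Let $E\subset G$ be the subgroup generated by all $\bar d(g)$. Equations \eqref{eq:d} for $\bar\tau$ show that
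\begin{equation}\label{eq:E}
y(E)\subset\langle G_x,W(E)\rangle,\qquad y(E)\subset\langle G_x,W'(E)\rangle.
\end{equation}
Put $Q=\{g\ne1\mid y(g)\in G_xPG_x\}$. We prove $Q\subset E$ in three steps.

\begin{claim}\label{cl:down}
If all $W$-pieces of $g$, or all $W'$-pieces of $g$, lie in $E$, then $g\in E$.
\end{claim}

\begin{proof}
In the first case, \eqref{eq:E} gives $\Lambda(y(g))=W(g)\in\Lambda(G_x*y(E))$. By Lemma \ref{lem:inj} we get $y(g)\in G_x*y(E)$, so $g\in E$. In the second case we argue with $\tau^{-1}$.
\end{proof}

\begin{claim}\label{cl:up}
If $g\in Q$, then all $W$-pieces and $W'$-pieces of $g$ lie in $Q$.
\end{claim}

\begin{proof}
Choose $p\in P\cap G_x\,y(g)\,G_x$. By the braid relation, $\tau_2$ fixes $\tau_1\tau_2(p)$. In the notation of \eqref{eq:nf},
\[ \tau_1\tau_2(p)=\omega\,z(g_1)\,V(c_1)\,z(g_2)\cdots V(c_{m-1})\,z(g_m)\,\omega'\qquad(\omega,\omega'\in\Gamma). \]
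Each $V(c_i)$ in this expression has an $x$-syllable by Lemma \ref{lem:meet}. So, with respect to the decomposition $G_x*(G_y*G_z)$, the letter $z(g_i)$ belongs to a syllable in $G_y\,z(g_i)\,G_y$. This syllable is fixed by $\tau_2$, which says that $g_i\in Q$. The same argument applies to $\tau^{-1}$, whose fixed subgroup is also $P$.
\end{proof}

\begin{claim}\label{cl:QE}
We have $Q\subset E$.
\end{claim}

\begin{proof}
By Claims \ref{cl:down} and \ref{cl:up} and Lemma \ref{lem:pieces}(3), it suffices to treat a linear element $c\in Q$. Put $g=\alpha c$. This is an arrow $s\to t$ whose ends are in the image of the functor $\alpha$. By Claim \ref{cl:down}, it is enough to show that $\beta g\in E$.

By Claim \ref{cl:up} we have $\alpha\beta g\in Q$, so for some $q,q'\in G$,
\[ x(q)\,y(\alpha\beta g)\,x(q')=W(q)\,V(\alpha\beta g)\,W(q'). \]
Equations \eqref{eq:arrow} for the arrows $\beta g$ and $\alpha g$ give
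\[ y(\alpha\beta g)=x(a_{\beta s})^{-1}W(\beta g)\,x(a_{\beta t}),\qquad V(\alpha\beta g)=W(b_{\alpha s})^{-1}x(\alpha g)\,W(b_{\alpha t}). \]
We substitute these and use the injectivity of $\Lambda$ to obtain
\[ x(qa_{\beta s}^{-1})\,y(\beta g)\,x(a_{\beta t}q')=y(qb_{\alpha s}^{-1})\,x(\alpha g)\,y(b_{\alpha t}q'). \]
This element has exactly one $x$-syllable and one $y$-syllable. If the $y$-syllable comes first, then $\beta g=a_{\beta s}b_{\alpha s}^{-1}$. Otherwise $\beta g=b_{\alpha t}a_{\beta t}^{-1}$. In either case there is an object $o$ with
\[ (\beta g)^{\pm1}=b_{\alpha^2o}\,a_{\alpha\beta o}^{-1}. \]

Put $e=a_{\alpha\beta o}^{-1}b_{\alpha\beta o}$. Apply the first line of \eqref{eq:d} to a linear element with source $\beta o$, and the second line to one with source $\alpha o$. We get
\[ V'(e)\in y(a_{\alpha\beta o})^{-1}G_xG_y,\qquad V(e)\in y(b_{\alpha^2o})^{-1}G_x\,y(b_{\alpha\beta o}). \]
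If $e=1$, the second relation gives $b_{\alpha^2o}=b_{\alpha\beta o}=a_{\alpha\beta o}$, which contradicts $\beta g\ne1$. So $e\ne1$, and by Lemma \ref{lem:meet} the factors from $G_x$ in both relations are non-trivial. Hence $\bar b(e)=a_{\alpha\beta o}^{-1}$ and $\bar a(e)=b_{\alpha^2o}^{-1}$. Therefore $(\beta g)^{\pm1}=\bar d(e)\in E$.
\end{proof}

By Lemma \ref{lem:pieces}(1) for $\bar\tau$, every $y$-syllable of every $V(g)$ lies in $y(Q)$. By Claim \ref{cl:QE} and \eqref{eq:E}, the image of $\Lambda$ therefore contains $V(G)$. It also contains $W(G)$, so it contains $\tau(\Gamma)=\Gamma$.
\end{proof}

We can now construct the tree.

\begin{proof}[Proof of Theorem \ref{thm:main}]
In view of Proposition \ref{prop:exist}, it remains to find a tree datum $D$ with $\tau=\tau_D$.

By Proposition \ref{prop:surj} for $\tau$ and $\tau^{-1}$, the maps $\alpha$ and $\beta$ are automorphisms of $G$. So $G=\alpha\beta(G)$ is generated by linear elements, by Lemma \ref{lem:pieces}(3), and $G=U(\cG)$ by Lemma \ref{lem:groupoid}. The functors $\alpha,\beta$ are injective on objects, so they preserve the lengths of reduced words. Hence they permute the non-identity arrows. Since every object is the source of such an arrow, they are automorphisms of $\cG$. Put
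\[ \varphi=\alpha^{-1},\quad \psi=\beta^{-1},\quad k_o^-=a_{\varphi o}^{-1},\quad k_o^+=b_{\psi o}^{-1},\quad h_o=(k_o^-)^{-1}k_o^+, \]
and define $u,w$ by \eqref{eq:uw}. The first equation in \eqref{eq:arrow} for $\varphi g$ gives $\Lambda u=y$. The second equation for $\psi g$, after applying $\tau$, gives $\Lambda w=V$. Thus
\begin{equation}\label{eq:Lam}
\Lambda^{-1}=(x,u),\qquad \Lambda^{-1}\tau=(y,w).
\end{equation}

We check that these data form a frame. Take the three relations \eqref{eq:O} at the objects $\varphi^2o$, $\varphi\psi o$ and $\psi^2o$ respectively, and invert them. They become
\begin{align*}
y(k_o^-)\,x(k^-_{\varphi o})&=V(k_o^-)\,W(k^-_{\varphi o}),\\
y(k_o^+)\,x(k^-_{\psi o})&=V(k_o^-)\,W(k^+_{\varphi o}),\\
y(k_o^+)\,x(k^+_{\psi o})&=V(k_o^+)\,W(k^+_{\psi o}).
\end{align*}
Applying $\Lambda^{-1}$ gives \eqref{eq:K}. Dividing consecutive lines of \eqref{eq:K} gives \eqref{eq:H}. Killing $G_x$ in the first formula of \eqref{eq:H} and $G_y$ in the second gives $\varphi(h_o)=h_{\varphi o}$ and $\psi(h_o)=h_{\psi o}$. Next apply $\Lambda$ to the first formula at the object $\alpha o$, and $\tau^{-1}\Lambda$ to the second at $\beta o$. We obtain
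\[ W(h_o)=x(a_{\varphi o})\,y(\alpha h_o)\,x(a_{\psi o})^{-1},\qquad W'(h_o)=x(b_{\varphi o})\,y(\beta h_o)\,x(b_{\psi o})^{-1}. \]
So $h_o$ is an arrow $\varphi o\to\psi o$, and we have a frame.

Let $T$ be the component of $1$ in the graph $\Delta$ of this frame, with root $1$. For each object put $o_-=k^-_{\varphi o}$ and $o_+=k^+_{\psi o}$. By \eqref{eq:K} and Lemma \ref{lem:path}(2), there is a path from $1$ to $o_\pm$ with label $k_o^\pm$. Hence $T$ contains every edge of $\Delta$, and its vertices are $1$ and the elements $k_o^\pm$.

Suppose that $T$ has a non-empty closed path at $1$ without backtracking. By Lemma \ref{lem:path}, its label $p$ satisfies $p\ne1$ and $u(p)=w(p)$. Applying $\Lambda$ gives $y(p)=V(p)$, which is impossible since $\tau$ is generic. So $T$ is a tree.

Let $k(v)$ be the label of the path from $1$ to $v$. The map $k$ is injective by Lemma \ref{lem:path}(1), and it satisfies $k(1)=1$ and $k(o_\pm)=k_o^\pm$. So it permutes the vertices of $T$. Put $\pi=k^{-1}$. Then
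\[ (\varphi o)_-=\pi(k^-_{\varphi o})=\pi(o_-),\qquad (\psi o)_+=\pi(k^+_{\psi o})=\pi(o_+). \]

The objects with $h_o\ne1$ are the edges of $T$. The other objects satisfy $o_-=o_+$. By \eqref{eq:O} and $P\cap G_y=1$, the element $a_{\varphi o}$ determines $a_o$, and $b_{\psi o}$ determines $b_o$. So an object is determined by $(k_o^-,k_o^+)$, and hence by $(o_-,o_+)$. We may therefore identify the objects with $h_o=1$ with distinct vertices of $T$. Both $\varphi$ and $\psi$ permute these objects, and act on them as $\pi$.

We add the remaining vertices of $T$ to $\cG$ as objects with only an identity arrow, and extend $\varphi,\psi$ to them by $\pi$. This does not change $U(\cG)$. The result is a tree datum $D$, and $\tau=\tau_D$ by \eqref{eq:Lam}.
\end{proof}

It remains to prove the three corollaries.

\begin{proof}[Proof of Corollary \ref{cor:nondeg}]
A generic invertible solution is non-degenerate by Proposition \ref{prop:surj} for $\tau$ and $\bar\tau$. Conversely, let $\tau$ be non-degenerate. Jedli\v cka and Pilitowska \cite{jp} proved that every non-degenerate set-theoretical solution, of any cardinality, is bijective. So $\tau$ induces a bijection of $\Hom(\Gamma,K)$ for every $K$, and is therefore invertible. It is generic because $(x,W)$ and $(V,y)$ are injective.
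\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:indec}]
First let $\tau$ be an invertible solution which is not generic. We show that it is the identity. By duality we may assume that $W(g)=x(g)$ for some $g\ne1$. If $G=\Z$, then $W=x$ because roots in a free group are unique. If $G\not\cong\Z$, then $W(G)$ lies in a conjugate of a factor by the Kurosh subgroup theorem. As it meets $G_x$ non-trivially, it lies in $G_x$. The computation in Lemma \ref{lem:meet} then gives $\tau W=W$, and again $W=x$. Now $\tau_2$ is the identity on $G_x*G_y$, so the braid relation gives $\tau^2=\tau$. Hence $\tau=\id$.

Next let $\tau=\tau_D$. Since $U(\cG)$ is freely indecomposable, exactly one component of $\cG$ has a non-identity arrow. This component contains all edges of $T$. There are two cases.

\medskip
\noindent\textbf{Case 1:} The component has one object $o$, with vertex group $G$.

If $o$ is a vertex, then $T$ is a point, and we get (2) with $h=1$. If $o$ is an edge, then after passing to the inverse we may take $o_-$ as the root. We get (2) with $h=h_o$.

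\medskip
\noindent\textbf{Case 2:} The component has two objects $0,1$ and trivial vertex groups.

Here $G=\Z$ is generated by the arrow $e:0\to1$. At least one of the two objects is an edge $o$, since a tree without edges has only one cell. As $h_o\ne1$, we have $\varphi o\ne\psi o$. After passing to the inverse we may assume that $\varphi$ exchanges $0,1$ and $\psi$ fixes them. So both objects are edges, with $h_1=e$ and $h_0=e^{-1}$.

By (b), $\pi$ fixes $0_+$ and $1_+$, and exchanges $0_-$ and $1_-$. If $0_-=1_-$, any of the three vertices can be the root. If $0_-\ne1_-$, the common vertex must be $0_+=1_+$, and it is the root because it is the only vertex fixed by $\pi$. We obtain the four solutions in (3):
\[
\begin{array}{c|c|c|c|c}
\text{common vertex}&\text{root}&u(e)&w(e)&(W,V)\\ \hline
0_-=1_-&0_-&y^{-1}&y^{-1}xy^{-1}&(y^{-1},yxy)\\
0_-=1_-&1_+&x^{-1}y^{-1}x&y^{-2}x&(xy^{-1}x^{-1},xy^2)\\
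0_-=1_-&0_+&xy^{-1}x^{-1}&xy^{-2}&(x^{-1}y^{-1}x,y^2x)\\
0_+=1_+&0_+&xy^{-1}x&x&(xy^{-1}x,x)
\end{array}
\]
Conversely, all the data described in the two cases satisfy (a)--(c).
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:faithful}]
Put $\theta=\psi\varphi^{-1}$. If $T$ has no edge, then $\tau_D^2=\theta*\theta$. So the images of $\sigma_1^2$ and $\sigma_2^2$ commute, and the representation is not faithful.

Assume that $T$ has an edge. We first pass to the derived rack, as in \cite{so}. Let $X=\Hom(G,K)$ with $K=G^{*n}$, and use the operations from the proof of Proposition \ref{prop:exist}. Put $f_o=h_{\varphi^{-1}o}$, which is an arrow $o\to\theta o$. For $x,y\in X$ and an arrow $g:s\to t$, define
\[ (x\triangleleft y)(g)=y(f_s)\,x(\theta g)\,y(f_t)^{-1}. \]
Substitution in \eqref{eq:uw} gives $y\cdot(x\triangleleft y)=y:x$ and $z\cdot(x\triangleleft y)=(z\cdot x)\triangleleft(z\cdot y)$. Let $\lambda_x$ be the inverse of $y\mapsto x\cdot y$. The first line of \eqref{eq:Q} says that $\lambda_x\lambda_{x\cdot y}=\lambda_y\lambda_{y:x}$. By these three identities, the bijection
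\[ (x_1,\ldots,x_n)\mapsto(x_1,\ \lambda_{x_1}x_2,\ \ldots,\ \lambda_{x_1}\cdots\lambda_{x_{n-1}}x_n) \]
of $X^n$ conjugates the braid action defined by $r$ to the one defined by $(x,y)\mapsto(y,x\triangleleft y)$. A braid in the kernel of our representation thus acts trivially in the latter action.

Fix an edge $o$. Let $L=K^{\Z}\rtimes\langle S\rangle$, where $S$ has infinite order and $S(p_j)_jS^{-1}=(p_{j+1})_j$. Define
\[ \epsilon:X\to L,\qquad \epsilon(x)=\bigl(x(\theta^jf_o)\bigr)_{j\in\Z}\,S. \]
Then $\epsilon(x\triangleleft y)=\epsilon(y)\epsilon(x)\epsilon(y)^{-1}$. Let $\epsilon_i$ be the image under $\epsilon$ of the $i$-th inclusion $G\to K$. A braid in the kernel fixes $(\epsilon_1,\ldots,\epsilon_n)$ under the action on $L^n$ defined by $(p,q)\mapsto(q,qpq^{-1})$.

The coordinates of $\epsilon_i^lS^{-l}$ lie in the $i$-th factor of $K$ and form one $\theta$-orbit, so either all of them are trivial or none is. The integers $l$ with $\epsilon_i^l=S^l$ form a subgroup $N\Z$ $(N\ge0)$ which does not depend on $i$. We have $N\ne1$ because $f_o\ne1$. The element $S^N=\epsilon_i^N$ is central in $\langle\epsilon_1,\ldots,\epsilon_n\rangle$.

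Consider a non-empty product of powers $\epsilon_i^l$ with $l\notin N\Z$, in which consecutive indices $i$ are distinct. Its coordinates are non-empty normal forms in $K$, so it is not a power of $S$. Therefore
\[ \langle\epsilon_1,\ldots,\epsilon_n\rangle/\langle S^N\rangle\cong(\Z/N\Z)^{*n}, \]
and the $\epsilon_i$ map to the standard generators $t_i$.

It follows that a braid in the kernel acts trivially on $(\Z/N\Z)^{*n}$, where $\sigma_i$ acts by $t_i\mapsto t_{i+1}$, $t_{i+1}\mapsto t_{i+1}t_it_{i+1}^{-1}$. Up to the automorphism $\sigma_i\mapsto\sigma_i^{-1}$ of $B_n$, this is the representation which Crisp and Paris attach to a generator of $\Z/N\Z$. It is faithful for $N\ne1$ by \cite[Proposition 4.1]{cp}. Hence the braid is trivial.
\end{proof}

\end{document}
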